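\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{On Ternary Sumsets of Irreducible Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction.}

We begin by fixing notation. Throughout, $q=p^r$ is a power of a prime $p$,
and $V_n$ is the additive group of the $q^n$ polynomials in $\F_q[t]$ of degree
less than $n$. A {\it subspace} of $V_n$ always means a subspace over $\F_p$.
We write $I_k$ for the set of monic irreducible polynomials of degree $k$, so
that $q^k/(2k)\leq |I_k|\leq q^k/k$, and we call a polynomial {\it reducible}
if it is a product of two nonconstant polynomials. A {\it character modulo}
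$\pi$ is a character of the additive group of $\F_q[t]$ which is trivial on the
multiples of $\pi$. For a finite nonempty set $A$ and a character $\chi$ we put
$$
\hat A(\chi)\ =\ \frac{1}{|A|}\sum_{a\in A}\chi(a).
$$
The set of all sums $a+b+c$ with $a\in A$, $b\in B$, $c\in C$ is written
$A+B+C$. Logarithms are natural, and $o(1)$ refers to $n\to\infty$ with $q$
fixed.

Ostmann's inverse Goldbach problem \cite{Ostmann} asks whether the primes agree,
from some point on, with a nontrivial sumset $A+B$. Elsholtz \cite{Elsholtz}
ruled out such a decomposition into three summands, and quantitative extensions
of his theorem were given by Croot and Elsholtz \cite{CE} and by Leonetti
\cite{Leonetti}. A solution for two summands has recently been announced in
\cite{OpenAI}. All of these results concern sumsets that contain a large part
of the primes. Much less is known if the sumset is only required to lie inside
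the primes. This question goes back to Pomerance, S\'ark\"ozy and Stewart
\cite{PSS}, and the expected answer is the following (see Green and Harper
\cite{GH}, and Shao \cite[Conjecture 1.2]{Shao}).

\begin{conjecture}\label{conj}
Let $\epsilon>0$ and let $N$ be sufficiently large. If
$A,B\subseteq\{1,\dots,N\}$ each have at least $N^\epsilon$ elements, then
$A+B$ contains a composite number.
\end{conjecture}

The conjecture is open for every $\epsilon<1/2$. Its ternary form, with $A+B+C$
in place of $A+B$, was proved for $\epsilon>1/3$ in \cite{PSS} by means of
Gallagher's larger sieve. Shao \cite{Shao} passed this threshold, reaching
$$
\epsilon\ =\ \frac13-c
$$
for a small constant $c>0$. His argument exploits the structure of sets for
which the larger sieve is nearly sharp, and so it does not apply when
$\epsilon$ is small.

Both forms of the conjecture make sense in $\F_q[t]$, with $V_n$ in place of the
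interval. (Other divisibility problems for sumsets in this ring are treated in
\cite{BBS}.) The sieve arguments meet the same thresholds there, and we are left
with this question:
\begin{quote}
Can three subsets of $V_n$, each with at least $q^{\epsilon n}$ elements, have a
sumset made up entirely of irreducible polynomials?
\end{quote}
We show that the answer is no, however small $\epsilon$ may be, over every fixed
finite field whose characteristic is large in terms of $\epsilon$. Put
$$
\epsilon_p\ =\ \frac{2+\log(1+\log p)}{\log p},
$$
so that $\epsilon_p\to 0$ as $p\to\infty$.

\begin{theorem}\label{main} {\bf (Main Theorem)}
Let $q$ be a power of the prime $p$, let $\epsilon>\epsilon_p$, and let $n$ be
sufficiently large in terms of $q$ and $\epsilon$. If $A,B,C\subseteq V_n$ and
$$
|A|,\ |B|,\ |C|\ \geq\ q^{\epsilon n},
$$
then $A+B+C$ contains a reducible polynomial.
\end{theorem}

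We deduce this from a stronger statement. Although nothing is assumed about the
three sets except their size, their sums are evenly distributed modulo almost
all irreducible polynomials of a suitable degree.

\begin{theorem}\label{equi}
Suppose that $0<\epsilon\leq 1$ and $0<\eta\leq 1/2$ satisfy
\begin{equation}\label{admissible}
(\epsilon-\eta)\log p\ >\ 1+\log(1+1/\eta).
\end{equation}
Then there is a constant $c>0$ for which the following holds when $n$ is
sufficiently large. Let $k=\lfloor\eta n\rfloor$, and let $A,B,C\subseteq V_n$
satisfy $|A|\geq q^{\epsilon n}$ and $|B|,|C|\geq q^k$. Then all but at most
$q^{k-cn}$ of the polynomials $\pi\in I_k$ have both of these properties:
\begin{itemize}
\item[{\rm (a)}] $|\hat A(\chi)|\leq q^{-cn}$ for every nontrivial character
$\chi$ modulo $\pi$;
\item[{\rm (b)}] for every $h\in\F_q[t]$, the proportion of triples in
$A\times B\times C$ whose sum is $\equiv h\pmod\pi$ differs from $q^{-k}$ by at
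most $q^{-k-cn}$.
\end{itemize}
\end{theorem}

\noindent {\bf Note:} We do not prove Conjecture \ref{conj}, or its ternary
form, over the integers. Over $\F_q[t]$, the case of two summands and the range
$\epsilon\leq\epsilon_p$ also remain open.
\bigskip

The proof has three steps. First, the larger sieve shows that $B$ and $C$ are
not heavily concentrated modulo a typical $\pi\in I_k$. If the sums are badly
distributed modulo such a $\pi$, then $A$ must therefore have a large Fourier
coefficient modulo $\pi$. Second, if this happens for many $\pi$, the polynomial
Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT} lets us
replace $A$ by a subspace $W$ of nearly the same size which misses residue
classes modulo many $\pi$.

The moduli which survive the second step are too sparse for the larger sieve to
give a contradiction, and the third step is geometric instead. If $W$ misses a
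class modulo $\pi$, then the values of the members of $W$ at the roots of $\pi$
obey a linear relation. When there are many such $\pi$, B\'ezout's inequality
forces this relation to move in an algebraic family of large dimension. We
differentiate the relation along the family, and obtain so many further
relations that $W$ has to be small.

Two simple examples show that Theorem \ref{equi} needs both a threshold
depending on $p$ and a third summand.

\begin{theorem}\label{examples}
Let $n,k\geq 1$.
\begin{itemize}
\item[{\rm (a)}] There is a set $A\subseteq V_n$ with $|A|\geq q^{n/p}/p$ such
that $A+A+A$ meets at most $q^k/p$ classes modulo every $\pi\in I_k$.
\item[{\rm (b)}] If $q$ is odd, there are sets $A,B\subseteq V_n$ with
$|A|,|B|\geq q^{n/2}/2$ such that, for every $\pi\in I_k$, the proportion of
pairs $(a,b)\in A\times B$ with $\pi\mid a+b$ is at least $2/(q^k+1)$.
\end{itemize}
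\end{theorem}

\section{Proof of the Main Theorem and of Theorem \ref{equi}.}

We need two Propositions, which carry out the second and third steps above.

The first is an ``approximate duality'' statement in the sense of Ben-Sasson and
Ron-Zewi \cite{BZ}. Results of this kind were derived from the polynomial
Freiman--Ruzsa conjecture by Ben-Sasson, Lovett and Ron-Zewi \cite{BLZ} and by
Bhowmick, Dvir and Lovett \cite{BDL}. In Section \ref{duality_section} we follow
their method to prove the version required here.

\begin{proposition}\label{duality}
For every prime $p$ and every $\delta>0$ there is a constant $c_0>0$ with the
following property. Let $G$ be a sufficiently large finite vector space over
$\F_p$, let $A\subseteq G$ be nonempty, and let $\chi_1,\dots,\chi_M$ be
characters of $G$, not necessarily distinct, such that
$$
|\hat A(\chi_l)|\ \geq\ |G|^{-c_0}\qquad (1\leq l\leq M).
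$$
Then there is a subspace $W\subseteq G$ with $|W|\geq |A|\,|G|^{-\delta}$ such
that $\chi_l$ is trivial on $W$ for at least $M|G|^{-\delta}$ values of $l$.
\end{proposition}

The second says that a large subspace covers all the classes modulo almost
every $\pi$.

\begin{proposition}\label{subspace}
Suppose that $2\leq 2k\leq n\leq pk$, and let $W$ be a subspace of $V_n$ with
$|W|=q^w$. The number of $\pi\in I_k$ for which the reduction map
$W\to\F_q[t]/(\pi)$ is not surjective is at most
$$
q^k\left(e\Bigl(1+\frac nk\Bigr)\,p^{-(w-k)/n}\right)^{rk}.
$$
\end{proposition}

\noindent {\bf Proof of Theorem \ref{equi}.}
Put
$$
\tau\ =\ \epsilon-\eta-\frac{1+\log(1+1/\eta)}{\log p},\qquad
\delta\ =\ \frac{\tau\eta}{4}.
$$
These are positive by (\ref{admissible}), which also gives $1+1/\eta<p$. Hence
$2\leq 2k\leq n\leq pk$ for large $n$. Let $c_0$ be the constant which
Proposition \ref{duality} attaches to $p$ and $\delta$.

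Let $\mathcal B$ be the set of $\pi\in I_k$ for which some nontrivial character
$\chi_\pi$ modulo $\pi$ has $|\hat A(\chi_\pi)|\geq q^{-c_0n}$. We claim that
\begin{equation}\label{bad_count}
|\mathcal B|\ \leq\ q^{k-2\delta n}.
\end{equation}
We may assume that $\mathcal B$ is nonempty. Apply Proposition \ref{duality},
with $G=V_n$, to the restrictions of the $\chi_\pi$. This gives a subspace $W$
with $|W|\geq q^{(\epsilon-\delta)n}$ on which at least
$|\mathcal B|q^{-\delta n}$ of the $\chi_\pi$ are trivial. For each of these
$\pi$, the map $W\to\F_q[t]/(\pi)$ is not surjective. Since
$$
e(1+n/k)\ =\ p^{\epsilon-\eta-\tau+o(1)},
$$
Proposition \ref{subspace} yields
$$
|\mathcal B|\,q^{-\delta n}\ \leq\ q^k\,p^{(\delta-\tau+o(1))rk}
\ =\ q^{k+(\delta\eta-4\delta+o(1))n}.
$$
As $\eta\leq 1/2$, this proves (\ref{bad_count}) for large $n$.

Next, write
$$
E_B(\pi)\ =\ \sum_{\chi\bmod\pi}|\hat B(\chi)|^2,
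$$
and define $E_C(\pi)$ in the same way. By the larger sieve (Lemma \ref{larger}
below), all but at most $4nq^{k-c_0n/2}$ of the $\pi\in I_k$ satisfy
\begin{equation}\label{energy_small}
E_B(\pi),\ E_C(\pi)\ \leq\ q^{c_0n/2}.
\end{equation}

Suppose that $\pi\notin\mathcal B$ satisfies (\ref{energy_small}). By
orthogonality, the proportion of triples whose sum is $\equiv h\pmod\pi$ equals
$$
q^{-k}\sum_{\chi\bmod\pi}\overline{\chi(h)}\,\hat A(\chi)\hat B(\chi)\hat C(\chi).
$$
The trivial character contributes $q^{-k}$. By the Cauchy--Schwarz inequality,
the contribution of the others has absolute value at most
$$
q^{-k-c_0n}\,E_B(\pi)^{1/2}E_C(\pi)^{1/2}\ \leq\ q^{-k-c_0n/2}.
$$
The theorem follows with $c=\min(\delta,c_0/4)$. \qed
\bigskip

\noindent {\bf Proof of Theorem \ref{main}.}
We may assume that $\epsilon\leq 1$, since otherwise there are no such sets.
Take $\eta=1/\log p$. Then $2\eta<\epsilon_p<\epsilon\leq 1$, and
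(\ref{admissible}) is exactly the inequality $\epsilon>\epsilon_p$. So Theorem
\ref{equi} applies. Since $|I_k|\geq q^k/(2k)>q^{k-cn}$ for large $n$, some
$\pi\in I_k$ divides the sum of at least
$$
\tfrac12\,q^{-k}|A|\,|B|\,|C|
$$
triples. At most $q|A|\,|B|$ triples have a sum which is a constant multiple of
$\pi$, zero included. For large $n$ we have $|C|\geq q^{\epsilon n}>2q^{k+1}$,
and therefore some sum is the product of $\pi$ and a nonconstant polynomial.
\qed

\section{Proof of Theorem \ref{examples}.}

For part (a), let
$$
A\ =\ \{f^p-f\ :\ f\in\F_q[t],\ \deg f<n/p\}.
$$
The map $f\mapsto f^p-f$ is $\F_p$-linear with kernel $\F_p$. Thus $A$ is a
subspace of $V_n$ with at least $q^{n/p}/p$ elements, and $A+A+A=A$. In the
field $\F_q[t]/(\pi)$, every member of $A$ has trace zero over $\F_p$, and only
$q^k/p$ elements of the field have this property.

For part (b), let $A=\{f^2:\deg f<n/2\}$ and $B=-A$. The set $A$ meets at most
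$(q^k+1)/2$ classes modulo $\pi$. By the Cauchy--Schwarz inequality, the
proportion of pairs $(a,a')\in A\times A$ with $a\equiv a'\pmod\pi$ is at least
$2/(q^k+1)$. \qed

\section{Some Technical Lemmas.}

Our first lemma is the polynomial version of Gallagher's larger sieve
\cite{Gallagher}, in the mean square form used by Croot and Elsholtz \cite{CE}.

\begin{lemma}\label{larger} {\bf (Larger Sieve)}
If $B\subseteq V_n$ and $|B|\geq q^k$, then
$$
\sum_{\pi\in I_k}\ \sum_{\chi\bmod\pi}|\hat B(\chi)|^2\ \leq\ 2nq^k.
$$
\end{lemma}

The second combines two known theorems of additive combinatorics.

\begin{lemma}\label{pfr}
For each prime $p$ there is a constant $D>0$ with the following property. Let
$K\geq 2$, and let $T$ be a nonempty subset of a finite vector space over $\F_p$
in which the equation $x_1-x_2=x_3-x_4$ has at least $|T|^3/K$ solutions. Then
there are a subspace $H$ and a vector $x_0$ such that
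$$
|H|\ \leq\ |T|\qquad\text{and}\qquad |T\cap(x_0+H)|\ \geq\ K^{-D}|T|.
$$
\end{lemma}

The third is a form of B\'ezout's inequality. From now on $\Fbar$ is an
algebraic closure of $\F_q$.

\begin{lemma}\label{bezout}
Let $Z\subseteq\Fbar^{\,a}\times\Fbar^{\,b}$ be the set of common zeros of some
polynomials, each of which has total degree at most one in the first $a$
variables and total degree at most one in the last $b$ variables. Let $Z'$ be a
nonempty union of irreducible components of $Z$, and let $Y$ be the Zariski
closure of the projection of $Z'$ to $\Fbar^{\,a}$. Then
$$
|Y\cap\F_p^{\,a}|\ \leq\ \binom{a+b}{a}\,p^{\dim Y}.
$$
\end{lemma}

\noindent {\bf Proof of Lemma \ref{larger}.}
By orthogonality, the inner sum is $q^k|B|^{-2}$ times the number of pairs
$(b,b')\in B\times B$ with $\pi\mid b-b'$. A nonzero difference $b-b'$ has at
most $n/k$ divisors in $I_k$. The double sum is therefore at most
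$$
q^k\left(\frac{|I_k|}{|B|}+\frac nk\right)\ \leq\ \frac{(n+1)q^k}{k}\ \leq\ 2nq^k,
$$
as required. \qed
\bigskip

\noindent {\bf Proof of Lemma \ref{pfr}.}
The Balog--Szemer\'edi--Gowers theorem (see \cite[\S 2.5]{TV}) provides a set
$T'\subseteq T$ with
$$
|T'|\ \geq\ K^{-O(1)}|T|\qquad\text{and}\qquad |T'+T'|\ \leq\ K^{O(1)}|T'|.
$$
Theorem 1.1 of \cite{GGMT} states that a nonempty finite set $S$ in a vector
space over $\F_p$, with $|S+S|\leq L|S|$, is covered by $(2L)^{O(p^3)}$ cosets
of a subspace of size at most $|S|$. We apply it to $T'$ and take the coset
containing the most elements of $T'$. \qed
\bigskip

\noindent {\bf Proof of Lemma \ref{bezout}.}
Define the degree of an affine algebraic set to be the sum of the degrees of its
irreducible components. The degree does not increase when we intersect with an
affine subspace, or when we pass to the closure of the image under a linear map
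(Heintz \cite[Theorem 1 and Lemma 2]{Heintz}).

The map $\iota(u,v)=(u,v,u\otimes v)$ identifies $\Fbar^{\,a}\times\Fbar^{\,b}$
with an affine chart of the Segre variety $\mathbb P^a\times\mathbb P^b$, which
has degree $\binom{a+b}{a}$ (see \cite[Lecture 18]{Harris}). By hypothesis,
$\iota(Z)$ is the intersection of this chart with an affine subspace. Also $Y$
is the closure of a linear image of $\iota(Z')$. Hence
$$
\deg Y\ \leq\ \deg\iota(Z')\ \leq\ \deg\iota(Z)\ \leq\ \binom{a+b}{a}.
$$

It remains to recall why $|X\cap\F_p^{\,a}|\leq(\deg X)\,p^{\dim X}$ for every
nonempty algebraic set $X\subseteq\Fbar^{\,a}$. We may suppose that $X$ is
irreducible and of positive dimension. Some coordinate is then nonconstant on
$X$. Setting it equal to each element of $\F_p$ in turn gives at most $p$
nonempty sets, each of smaller dimension and of degree at most $\deg X$. The
bound follows by induction on the dimension. \qed

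\section{Proof of Proposition \ref{duality}.}\label{duality_section}

Let $D$ be as in Lemma \ref{pfr}, fix an integer $m\geq 2(D+2)/\delta$, and put
$c_0=2^{-m-3}/m$. Define
$$
\beta_0\ =\ |G|^{-c_0},\qquad \beta_{i+1}\ =\ \beta_i^2/2,\qquad K\ =\ |G|^{2/m}.
$$
Then $\beta_i=2(\beta_0/2)^{2^i}$. If $|G|$ is large, we have $K\geq p$ and
\begin{equation}\label{beta_bound}
\beta_i^2\ \geq\ |G|^{-1/m}\qquad (0\leq i\leq m+1).
\end{equation}
Put
$$
\phi(x)\ =\ \frac1M\sum_{l=1}^M\chi_l(x).
$$
Let $T_0=A$, and for $i\geq 1$ let $T_i=\{x\in G:|\phi(x)|\geq\beta_i\}$. Thus
$0\in T_1\subseteq T_2\subseteq\cdots$.

We first show, by an argument of Bourgain (see \cite[\S 4.6]{TV}), that for
every $i\geq 0$,
\begin{equation}\label{differences}
\#\{(x,y)\in T_i\times T_i\ :\ x-y\in T_{i+1}\}\ \geq\ \beta_{i+1}|T_i|^2.
\end{equation}
There are complex numbers $z(x)$ of modulus one such that
$$
\frac1M\sum_{l=1}^M\Bigl|\frac1{|T_i|}\sum_{x\in T_i}z(x)\chi_l(x)\Bigr|
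\ \geq\ \beta_i.
$$
Indeed, for $i=0$ we take $z(x)=1$, and for $i\geq 1$ we take
$z(x)=\overline{\phi(x)}/|\phi(x)|$. The Cauchy--Schwarz inequality now gives
$$
\beta_i^2\ \leq\ \frac1{|T_i|^2}\sum_{x,y\in T_i}|\phi(x-y)|.
$$
The pairs with $x-y\notin T_{i+1}$ contribute at most $\beta_i^2/2$ to the right
side. Since $|\phi|\leq 1$, we obtain (\ref{differences}).

The case $i=0$ of (\ref{differences}) shows that $|T_1|\geq\beta_1|A|\geq|A|/K$.
By the pigeonhole principle there is an index $1\leq i\leq m$ with
$|T_{i+1}|\leq|G|^{1/m}|T_i|$. Fix it, and write $T=T_i$. By
(\ref{differences}), (\ref{beta_bound}) and the Cauchy--Schwarz inequality, the
number of solutions of $x_1-x_2=x_3-x_4$ in $T$ is at least
$$
\frac{\beta_{i+1}^2|T|^4}{|T_{i+1}|}\ \geq\ \frac{|T|^3}{K}.
$$
Let $H$ and $x_0$ be given by Lemma \ref{pfr}. Then
\begin{equation}\label{H_large}
|H|\ \geq\ K^{-D}|T|\ \geq\ K^{-D-1}|A|,
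\end{equation}
and $|\phi(x_0+h)|\geq\beta_i$ for at least $K^{-D}|H|$ elements $h\in H$.

For each character $\psi$ of $H$, let $\mu(\psi)$ be the proportion of indices
$l$ for which $\chi_l$ restricts to $\psi$. The Fourier coefficient of
$h\mapsto\phi(x_0+h)$ at $\psi$ has modulus at most $\mu(\psi)$. Parseval's
identity therefore gives
$$
K^{-D-1}\ \leq\ \beta_i^2K^{-D}\ \leq\ \frac1{|H|}\sum_{h\in H}|\phi(x_0+h)|^2
\ \leq\ \sum_\psi\mu(\psi)^2\ \leq\ \max_\psi\mu(\psi).
$$
Let $W\subseteq H$ be the kernel of a character $\psi$ attaining this maximum.
At least $MK^{-D-1}$ of the $\chi_l$ are trivial on $W$. By (\ref{H_large}),
$$
|W|\ \geq\ |H|/p\ \geq\ K^{-D-2}|A|.
$$
Since $K^{D+2}\leq|G|^\delta$, the Proposition follows. \qed

\section{Proof of Proposition \ref{subspace}.}

Let $\Gamma$ be the Galois group of $\F_q$ over $\F_p$, which has order $r$. For
$\sigma\in\Gamma$ and $f\in\F_q[t]$, let $f^\sigma$ be the polynomial obtained
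by applying $\sigma$ to the coefficients of $f$. Fix a basis
$\omega_1,\dots,\omega_r$ of $\F_q$ over $\F_p$, and recall that the
$r\times r$ matrix $(\sigma(\omega_l))$ is invertible.

Let $f_1,\dots,f_d$ be a basis of $W$ over $\F_p$, so that $d=rw$, and put
$$
v_\sigma(t)\ =\ \bigl(f_1^\sigma(t),\dots,f_d^\sigma(t)\bigr).
$$

\noindent {\bf Definition.} Let $\Omega$ be a field containing $\Fbar$, and let
$x=(x_{\sigma,i})$ be a family of $rk$ elements of $\Omega$, indexed by
$\sigma\in\Gamma$ and $1\leq i\leq k$. We call $x$ {\it dependent} if
$x_{\sigma,1},\dots,x_{\sigma,k}$ are distinct for each $\sigma$, and
\begin{equation}\label{relation}
\sum_{\sigma\in\Gamma}\sum_{i=1}^k\lambda_{\sigma,i}\,v_\sigma(x_{\sigma,i})\ =\ 0
\end{equation}
for some coefficients $\lambda_{\sigma,i}\in\Omega$, all of which are nonzero.
\bigskip

The following lemma, proved in the next section, limits how freely a dependent
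family can move.

\begin{lemma}\label{trdeg}
If $x$ is dependent, then the transcendence degree of $\Fbar(x)$ over $\Fbar$ is
at most
$$
rk\left(1-\frac{w-k}{n}\right).
$$
\end{lemma}

To use this lemma we must express dependence by equations of low degree. For
$u=(u_{s,l})\in\Fbar^{\,rk}$, define the monic polynomials
$$
g_\sigma(t)\ =\ t^k+\sum_{s=0}^{k-1}\sum_{l=1}^r u_{s,l}\,\sigma(\omega_l)\,t^s
\qquad(\sigma\in\Gamma).
$$
Their coefficients are obtained from $u$ by an invertible linear change of
variables. Each monic $\pi\in\F_q[t]$ of degree $k$ corresponds to exactly one
$u\in\F_p^{\,rk}$, namely the one with $g_\sigma=\pi^\sigma$ for all $\sigma$.

Let $L=(L_\sigma)_{\sigma\in\Gamma}$ denote a family of linear forms on the
polynomials over $\Fbar$ of degree less than $n$. We regard $L$ as a point of
$\Fbar^{\,rn}$, with coordinates $L_\sigma(t^s)$. Let $Z$ be the set of pairs
$(u,L)$ satisfying
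\begin{align}
L_\sigma(t^sg_\sigma)\ &=\ 0\qquad(\sigma\in\Gamma,\ 0\leq s<n-k),\label{Z1}\\
\sum_{\sigma\in\Gamma}L_\sigma(f_m^\sigma)\ &=\ 0\qquad(1\leq m\leq d).\label{Z2}
\end{align}
These equations have degree at most one in $u$ and at most one in $L$. Since
$2k\leq n$, we may also define the polynomial
$$
\Delta(u,L)\ =\ \prod_{\sigma\in\Gamma}\operatorname{disc}(g_\sigma)\,
\det\bigl(L_\sigma(t^{s+s'})\bigr)_{0\leq s,s'<k}.
$$

Consider a solution $(u,L)$ of (\ref{Z1}) and (\ref{Z2}) over any algebraically
closed field containing $\Fbar$, and suppose that each $g_\sigma$ has $k$
distinct roots $x_{\sigma,1},\dots,x_{\sigma,k}$. By (\ref{Z1}), the value
$L_\sigma(f)$ depends only on $f$ modulo $g_\sigma$. Hence
\begin{equation}\label{L_form}
L_\sigma(f)\ =\ \sum_{i=1}^k\lambda_{\sigma,i}\,f(x_{\sigma,i})
\end{equation}
for uniquely determined $\lambda_{\sigma,i}$, and then (\ref{Z2}) becomes
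(\ref{relation}). Moreover, by the Vandermonde identity,
$$
\det\bigl(L_\sigma(t^{s+s'})\bigr)_{0\leq s,s'<k}\ =\
\prod_{i=1}^k\lambda_{\sigma,i}\ \prod_{i<i'}(x_{\sigma,i}-x_{\sigma,i'})^2.
$$
It follows that a solution has $\Delta\neq 0$ exactly when each $g_\sigma$ has
distinct roots and all the $\lambda_{\sigma,i}$ are nonzero. In that case the
roots form a dependent family.

Now let $\pi\in I_k$ be such that $W\to\F_q[t]/(\pi)$ is not surjective, and let
$\xi\in\F_{q^k}$ be a root of $\pi$. Some nonzero $\F_p$-linear form on
$\F_{q^k}$ vanishes at $f(\xi)$ for all $f\in W$. So there is a nonzero
$\lambda\in\F_{q^k}$ with
$$
0\ =\ \Tr_{\F_{q^k}/\F_p}\bigl(\lambda f(\xi)\bigr)\ =\
\sum_{s=0}^{rk-1}\lambda^{p^s}f^{\sigma_s}(\xi^{p^s})\qquad(f\in W),
$$
where $\sigma_s\in\Gamma$ is the map $y\mapsto y^{p^s}$. For fixed $\sigma$, the
$k$ elements $\xi^{p^s}$ with $\sigma_s=\sigma$ are the distinct roots of
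$\pi^\sigma$. Define $L_\sigma$ by (\ref{L_form}), using these roots and the
coefficients $\lambda^{p^s}$. We obtain a point $(u,L)\in Z$ with
$\Delta(u,L)\neq 0$, in which $u\in\F_p^{\,rk}$ is the vector corresponding to
$\pi$.

Let $Z'$ be the union of those irreducible components of $Z$ on which $\Delta$
does not vanish identically. If $Z'$ is empty, there are no such $\pi$ and we
are done. Otherwise let $Y$ be the Zariski closure of the projection of $Z'$ to
the $u$-space. We have just seen that the number of $\pi$ to be counted is at
most $|Y\cap\F_p^{\,rk}|$.

The generic point $(u,L)$ of a component of $Z'$ is a solution of (\ref{Z1}) and
(\ref{Z2}), over the function field of that component, with $\Delta\neq 0$. The
roots of its polynomials $g_\sigma$, taken in an algebraic closure, therefore
form a dependent family $x$. Since $\Fbar(u)\subseteq\Fbar(x)$, Lemma
\ref{trdeg} gives
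$$
\dim Y\ \leq\ rk\left(1-\frac{w-k}{n}\right).
$$
Finally, by Lemma \ref{bezout} with $a=rk$ and $b=rn$,
$$
|Y\cap\F_p^{\,rk}|\ \leq\ \binom{r(n+k)}{rk}p^{\dim Y}\ \leq\
\Bigl(e\Bigl(1+\frac nk\Bigr)\Bigr)^{rk}\,q^k\,p^{-rk(w-k)/n},
$$
which is the bound asserted. \qed

\section{Proof of Lemma \ref{trdeg}.}

Put $F=\Fbar(x)$. The solutions $\lambda$ of (\ref{relation}) form a linear
space which is defined over $F$ and lies in no coordinate hyperplane. Since $F$
is infinite, we may take the $\lambda_{\sigma,i}$ to be nonzero elements of $F$.

For an index $\nu=(\sigma,i)$ and an integer $s\geq 0$, let $v_\nu^{(s)}\in F^d$
be the value at $x_\nu$ of the $s$th derivative of $v_\sigma(t)$. In this
notation (\ref{relation}) reads
\begin{equation}\label{relation2}
\sum_\nu\lambda_\nu v_\nu^{(0)}\ =\ 0.
\end{equation}
Let $j=\lceil n/k\rceil$, so that $j\leq p$ and $j-1\leq n/k$.

We first show that the vectors $v_\nu^{(s)}$ with $0\leq s<j$ span $F^d$.
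Otherwise there are $b_1,\dots,b_d\in F$, not all zero, such that for every
$\sigma$ the polynomial
$$
b_1f_1^\sigma+\cdots+b_df_d^\sigma
$$
and its first $j-1$ derivatives vanish at the $k$ distinct points
$x_{\sigma,i}$. As $j\leq p$, each of these points is a zero of multiplicity at
least $j$. The polynomial has degree less than $n\leq jk$, so it vanishes
identically. Write $f_m=\sum_l\omega_lf_{m,l}$ with $f_{m,l}\in\F_p[t]$. Since
the matrix $(\sigma(\omega_l))$ is invertible, we get $\sum_mb_mf_{m,l}=0$ for
every $l$. This is a homogeneous linear system for the $b_m$ with coefficients
in $\F_p$, so it also has a nonzero solution in $\F_p$. That contradicts the
linear independence of $f_1,\dots,f_d$.

Next we bound the dimension of the same span from above. The field $\Fbar$ is
perfect, so a separating transcendence basis of $F$ over $\Fbar$ can be chosen
from among the generators $x_\nu$ (see \cite[Chapter VIII, \S\S 4--5]{Lang}).
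Call it $(x_\mu)_{\mu\in U}$, and let $R$ be the set of the remaining indices.
The transcendence degree to be estimated is $rk-|R|$. For each $\mu\in U$ there
is a derivation $\partial_\mu$ of $F$, trivial on $\Fbar$, such that
$$
\partial_\mu x_\mu\ =\ 1,\qquad \partial_\mu x_{\mu'}\ =\ 0\quad
(\mu'\in U,\ \mu'\neq\mu).
$$
Let it act on $F^d$ one coordinate at a time. The entries of $v_\sigma(t)$ have
their coefficients in $\Fbar$, so the chain rule gives
\begin{equation}\label{chain}
\partial_\mu v_\nu^{(s)}\ =\ (\partial_\mu x_\nu)\,v_\nu^{(s+1)}.
\end{equation}

For $s\geq 0$, let $M_s$ be the span over $F$ of all the $rk$ vectors
$v_\nu^{(0)}$, together with the vectors $v_\nu^{(s')}$ for which $\nu\in R$ and
$1\leq s'\leq s$. Then
\begin{equation}\label{M_dim}
\dim M_s\ \leq\ rk+s|R|.
\end{equation}
Applying $\partial_\mu$ to (\ref{relation2}), we find that
$$
\lambda_\mu v_\mu^{(1)}\ =\ -\sum_\nu(\partial_\mu\lambda_\nu)\,v_\nu^{(0)}
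\ -\ \sum_{\nu\in R}\lambda_\nu(\partial_\mu x_\nu)\,v_\nu^{(1)}.
$$
Since $\lambda_\mu\neq 0$, this shows that $v_\mu^{(1)}\in M_1$ for each
$\mu\in U$. Hence $v_\nu^{(1)}\in M_1$ for every index $\nu$. By (\ref{chain}),
each $\partial_\mu$ therefore sends every generator of $M_s$ into $M_{s+1}$, and
the product rule gives
$$
\partial_\mu M_s\ \subseteq\ M_{s+1}\qquad(\mu\in U,\ s\geq 0).
$$
Consequently $v_\mu^{(s)}=\partial_\mu^{\,s}v_\mu^{(0)}$ lies in $M_s$ for every
$\mu\in U$. For $\nu\in R$ we have $v_\nu^{(s)}\in M_s$ by definition.

Thus $M_{j-1}$ contains every $v_\nu^{(s)}$ with $s<j$, and so it is the whole
of $F^d$. From (\ref{M_dim}) we conclude that
$$
rw\ =\ d\ \leq\ rk+(j-1)|R|\ \leq\ rk+\frac nk\,|R|.
$$
Therefore $|R|\geq rk(w-k)/n$, which gives the required bound for $rk-|R|$. \qed

\end{document}
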